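\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\def\cB{\mathscr{B}}
\def\cF{\mathscr{F}}
\def\cP{\mathscr{P}}
\def\cBG{\mathscr{BG}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\one{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\Large\bf On the core of the closest balanced game:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The games with a nonempty core form a polyhedral cone. Garcia-Segador, Grabisch, Laplace Mermoud and Miranda proved that its number of facets is asymptotic to $2^{n^2-n+1}/n!$, and that on almost every facet and almost every face all games have a singleton core. They deduced that the balanced game closest to a random game has a singleton core with probability tending to one, under a non-concentration condition. We give a short self-contained proof of all these statements. The known proofs depend on Tikhomirov's theorem on singular random matrices, which we replace by a one-page induction. The faces are counted directly, with a doubly exponential bound on the proportion of exceptions. For the random games used in the original simulations, we also remove the non-concentration condition.
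\end{abstract}

\section{Introduction}

A cooperative game assigns a worth $v(S)$ to each coalition $S$ of a set $N$ of $n$ players. Its core, which goes back to Gillies \cite{gil}, consists of the divisions of $v(N)$ that leave no coalition with less than its worth. Bondareva \cite{bon} and Shapley \cite{sha} characterized the games admitting such a division, the balanced games, by one linear inequality for each minimal balanced collection of coalitions. The geometry of the resulting cone is described in \cite{ggm}.

For a game $v$ with an empty core, Garcia-Segador, Grabisch, Laplace Mermoud and Miranda \cite{gglm} propose to use the core of the nearest balanced game $v^*$. They observe that it is nearly always a single point, and their main result explains this in three steps \cite[Theorems 8--11]{gglm}. Call a face of the cone \emph{good} if all its games have a singleton core. First, the number of minimal balanced collections is asymptotic to $2^{n^2-n+1}/n!$, and almost all of them define good facets. Second, almost all faces are good. Third, if the law of $v^*$ is not too concentrated on any one face, then the core of $v^*$ is a singleton with probability tending to one. The purpose of this paper is to prove all three steps more simply.

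Our first simplification concerns the enumeration formula, which was obtained independently by Bludov and Zuev \cite{bz}. Both existing proofs study how balancing weights change when columns of an incidence matrix are complemented. This is done in \cite{gglm} with the Sherman--Morrison formula and a case analysis on the rank, and in \cite{bz} with a transformation formula and Sperner's theorem. Both then invoke Tikhomirov's deep theorem \cite{tik} that a random $0/1$ matrix is singular with probability $(1/2+o(1))^n$. We work modulo the all-ones vector, where complementation is just a change of sign, and the count takes a few lines. We then prove the singularity estimate that is needed, in one page, instead of quoting it.

The second simplification concerns the faces. In \cite{gglm}, good faces are constructed from pairs of minimal balanced collections and families of partitions, so that their count also depends on the enumeration formula and on Tikhomirov's theorem. We use two observations instead: every collection containing the singletons is balanced, and the payoffs of $S$ and $S\cup\{i\}$ determine that of player $i$. This lowers the bound on the proportion of faces that are not good from $2^{-n^2+o(n^2)}$ to $n2^{n+2}(3/4)^{2^{n-1}}$. The probabilistic theorem follows under a much weaker hypothesis.

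No result of \cite{bz,gglm,ggm} or of random matrix theory is assumed. Beyond linear algebra and basic facts on polyhedral cones, we use Parseval's identity, Bertrand's postulate and the Cauchy--Davenport inequality.

Section~\ref{sec:basic} sets the notation and describes the faces of the cone. Section~\ref{sec:sing} proves the singularity estimate, which is used only for the facets. Section~\ref{sec:main} treats facets, faces and random games in turn, and Section~\ref{sec:conc} concludes.

\section{Basic concepts}\label{sec:basic}

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $\cP$ be the set of nonempty proper subsets of $N$. A \emph{game} is a map $v:2^N\to\RR$ with $v(\varnothing)=0$. The game $\delta_S$ equals $1$ at $S$ and $0$ elsewhere. A vector $x\in\RR^N$ is identified with the additive game $x(S)=\sum_{i\in S}x_i$. The \emph{core} of $v$ is
\[
C(v)=\{x\in\RR^N : x(N)=v(N),\ x(S)\ge v(S)\text{ for all }S\in\cP\},
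\]
and $\cBG(n)$ is the set of games with a nonempty core. We have $x\in C(v)$ exactly when $v-x$ is a nonnegative combination of the games $-\delta_S$, $S\in\cP$. Hence $\cBG(n)$ is the polyhedral cone generated by these games and the additive games. Its \emph{faces} are the zero sets, within the cone, of the linear forms that are nonnegative on it. Its \emph{facets} are the maximal proper faces.

Write $\one^S$ for the incidence vector of $S$. A collection $\cB\subseteq\cP$ is \emph{balanced} if $\sum_{S\in\cB}\lambda_S\one^S=\one^N$ for some positive weights $\lambda_S$. It is a \emph{minimal balanced collection} (m.b.c.) if no proper subcollection is balanced. As in \cite{gglm}, the trivial collection $\{N\}$ is left out.

Let $[S]$ be the class of $\one^S$ in the $(n-1)$-dimensional space $V=\RR^N/\RR\one^N$. Then
\[
[N\setminus S]=-[S],
\]
and $[S]=0$ only for $S=\varnothing$ and $S=N$. By rescaling the weights, a nonempty $\cB\subseteq\cP$ is balanced if and only if $\sum_{S\in\cB}\lambda_S[S]=0$ for some positive $\lambda_S$.

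The following lemma is all the geometry we need. It is an instance of Gale duality, and its content can be found in \cite{ggm} and \cite[Section 5.2]{gglm}. For $\cB\subseteq\cP$ balanced or empty, put
\[
F_\cB=\{v\in\cBG(n) : x(S)=v(S)\text{ for all }S\in\cB\text{ and all }x\in C(v)\}.
\]

\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item[(i)] The faces of $\cBG(n)$ are the sets $F_\cB$, and $F_\cB\subseteq F_{\cB'}$ if and only if $\cB\supseteq\cB'$. In particular, distinct collections give distinct faces, and the facets correspond to the m.b.c.
\item[(ii)] The face $F_\cB$ is good if and only if the vectors $[S]$, $S\in\cB$, span $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write a linear form as $\ell(v)=c\,v(N)-\sum_{S\in\cP}\lambda_Sv(S)$. Testing it on the generators shows that $\ell\ge0$ on $\cBG(n)$ if and only if $\lambda\ge0$ and $\sum_S\lambda_S\one^S=c\one^N$. The supports $\cB$ of such $\lambda$ are exactly the balanced collections and the empty one. For such a form and any $x\in C(v)$,
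\[
\ell(v)=\sum_{S\in\cB}\lambda_S\bigl(x(S)-v(S)\bigr).
\]
All terms are nonnegative, so the face defined by $\ell$ is $F_\cB$. Since $\ell(-\delta_S)=\lambda_S$, we have $-\delta_S\in F_\cB$ if and only if $S\notin\cB$. This gives the statement on inclusions.

(ii) The vectors span $V$ if and only if the system $z(N)=0$, $z(S)=0$ $(S\in\cB)$ has only the solution $z=0$. The difference of two core elements of a game in $F_\cB$ is a solution. Conversely, every sufficiently small solution lies in the core of the game $-\sum_{S\in\cP\setminus\cB}\delta_S\in F_\cB$.
\end{proof}

\section{On the probability that a $0/1$ matrix is singular}\label{sec:sing}

Let $q_n$ be the probability that a uniformly random $n\times n$ matrix with entries in $\{0,1\}$ is singular over $\RR$. We shall need $q_n=o(1/n)$. We work in the field $\FF_p$, where $p$ is an odd prime. The Cauchy--Davenport inequality \cite[Chapter 5]{tv} gives $|A+A|\ge\min(p,2|A|-1)$ for every nonempty $A\subseteq\FF_p$.

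For $a\in\FF_p^k$ and $t\in\FF_p$, define
\[
f_a(t)=\prod_{j=1}^k|\cos(\pi a_jt/p)|,\qquad r(a)=\frac1p\sum_{t\in\FF_p}f_a(t).
\]
If $\xi$ is uniform in $\{0,1\}^k$ and $\omega=e^{2\pi\mathrm{i}/p}$, then
\begin{equation}\label{eq:fourier}
\Pr(a\cdot\xi=0)=\frac1p\sum_{t\in\FF_p}\prod_{j=1}^k\frac{1+\omega^{a_jt}}2\le r(a).
\end{equation}
Appending a coordinate $b$ to $a$ cannot increase $r$, that is, $r(a,b)\le r(a)$. Also, if some $a_j\ne0$, then $r(a)^2\le\frac1p\sum_t\cos^2(\pi a_jt/p)=\frac12$ by Cauchy--Schwarz.

Call $a$ \emph{heavy} if $a\neq0$ and $r(a)\ge2/p$, and put $\theta=\sqrt{0.99}$. The next lemma limits the number of ways to extend a heavy vector without a definite drop in $r$.

\begin{lemma}\label{lem:step}
If $a$ is heavy, then $r(a,b)\le\theta\,r(a)$ for all but at most $\theta/r(a)$ values of $b\in\FF_p$.
\end{lemma}

\begin{proof}
Write $r=r(a)$ and consider the probability distribution $\nu(t)=f_a(t)/(pr)$ on $\FF_p$. Let
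\[
d(b)=\Bigl(\sum_t\nu(t)\sin^2(\pi bt/p)\Bigr)^{1/2},\qquad A=\{b\in\FF_p : d(b)\le0.1\}.
\]
For $b\notin A$, Cauchy--Schwarz gives
\[
r(a,b)=r\sum_t\nu(t)|\cos(\pi bt/p)|\le r\sqrt{1-d(b)^2}\le\theta r.
\]

It remains to bound $|A|$. Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, the triangle inequality in $L^2(\nu)$ gives $d\le0.2$ on $A+A$. Now $1-2d(b)^2$ is the real part of $\sum_t\nu(t)\omega^{bt}$, so by Parseval's identity
\[
0.92^2\,|A+A|\le\sum_b\bigl(1-2d(b)^2\bigr)^2\le p\sum_t\nu(t)^2\le p\max_t\nu(t)\le\frac1r.
\]
Thus $|A+A|\le1.2/r$, which is less than $p$ because $a$ is heavy. Cauchy--Davenport yields $2|A|-1\le1.2/r$. As $r\le1/\sqrt2$, we get $|A|\le(0.6+r/2)/r\le\theta/r$.
\end{proof}

\begin{proposition}\label{prop:sing}
We have $q_n=O(n^{-2})$.
\end{proposition}

\begin{proof}
By Bertrand's postulate, choose a prime $p$ with $n^3\le p\le2n^3$. Let $Z_k$ be the sum of $r(a)^k$ over the heavy vectors $a\in\FF_p^k$ with $a_1\ne0$. For $k\geq2$, each such vector is obtained by appending a coordinate to a vector of the same kind in $\FF_p^{k-1}$. For heavy $a\in\FF_p^{k-1}$, Lemma~\ref{lem:step} gives
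\[
\sum_{b\in\FF_p}r(a,b)^k\le\frac{\theta}{r(a)}\,r(a)^k+p\,\theta^kr(a)^k\le\theta(1+p\theta^{k-1})\,r(a)^{k-1}.
\]
Hence $Z_k\le\theta(1+p\theta^{k-1})Z_{k-1}$. Since $Z_1\le p$,
\begin{equation}\label{eq:Z}
Z_n\le p\,\theta^{n-1}\prod_{k\ge1}(1+p\theta^k)\le\theta^n e^{O(\log^2p)}.
\end{equation}
For the last step, there are $O(\log p)$ factors with $p\theta^k\ge1$, each at most $1+p$, and the product of the others is at most $e^{1/(1-\theta)}$.

Let $M$ be the random matrix, reduced modulo $p$. Its rows are independent, so $\Pr(Ma=0)\le r(a)^n$ by \eqref{eq:fourier}. A heavy vector has a nonzero coordinate and $r$ is symmetric in the coordinates. Therefore $\ker M$ contains a heavy vector with probability at most $nZ_n$.

For each $i$, choose a nonzero $a^{(i)}\in\FF_p^n$ orthogonal to all rows but the $i$th, by a rule depending only on those $n-1$ rows. If the real matrix is singular, then some row $i$ of $M$ is a combination of the others over $\FF_p$, and so $Ma^{(i)}=0$. For fixed $i$, row $i$ is independent of $a^{(i)}$. By \eqref{eq:fourier}, the probability that $Ma^{(i)}=0$ and $a^{(i)}$ is not heavy is therefore at most $2/p$. Altogether,
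\[
q_n\le nZ_n+\frac{2n}p\le\theta^ne^{O(\log^2n)}+\frac2{n^2}=O(n^{-2}).\qedhere
\]
\end{proof}

\begin{remark}
Much stronger bounds on $q_n$ are known \cite{kks,tik}; the interest of Proposition~\ref{prop:sing} lies in the length of its proof. Combining \eqref{eq:fourier} with a sumset inequality is an idea of Hal\'asz \cite{hal}, applied to singularity by Kahn, Koml\'os and Szemer\'edi \cite{kks}. Reducing modulo a large prime and separating the heavy vectors is the scheme of Ferber, Jain, Luh and Samotij \cite{fjls}. Following the concentration as coefficients are added one at a time is in the spirit of \cite{tik}. We have not seen the recursion for $Z_k$ elsewhere.
\end{remark}

\section{On the prevalence of singleton cores}\label{sec:main}

\subsection{Proportion of good facets}

Let $B_n$ be the number of m.b.c., and $B_n^m$ the number of those with $m$ coalitions. No single member of $\cP$ is balanced, so only $m\ge2$ occurs.

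A sequence of vectors is a \emph{circuit} if it is linearly dependent and all its proper subsequences are independent. Equivalently, it has a unique nontrivial linear relation up to scaling, and no coefficient of this relation is zero. The circuit is \emph{positive} if the coefficients all have the same sign. Let $c_{n,m}$ be the probability that $[S_1],\dots,[S_m]$ is a circuit when $S_1,\dots,S_m$ are independent uniformly random subsets of $N$.

\begin{lemma}\label{lem:count}
For every $m\ge2$, the sequence $S_1,\dots,S_m$ is an ordering of an m.b.c.\ if and only if $[S_1],\dots,[S_m]$ is a positive circuit. Moreover,
\begin{equation}\label{eq:count}
B_n^m=c_{n,m}\,\frac{2^{(n-1)m+1}}{m!}.
\end{equation}
\end{lemma}

\begin{proof}
A positive circuit of length $m\geq2$ has no zero or repeated vector. The sets $S_j$ are then distinct members of $\cP$, they form a balanced collection, and no proper subcollection is balanced. Conversely, take an m.b.c.\ with weights $\lambda$, and any relation $\sum_j\mu_j[S_j]=0$. For $t=\min_j\mu_j/\lambda_j$, the relation $\mu-t\lambda$ is nonnegative and has a zero coefficient. By minimality its support is empty, so $\mu=t\lambda$ and we have a positive circuit.

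Replacing $S_j$ by its complement changes the sign of $[S_j]$. This takes a circuit to a circuit and changes the sign of the $j$th coefficient. Of the $2^m$ sequences obtained from a circuit by such replacements, exactly two are positive. Hence $m!\,B_n^m=2^{1-m}\cdot c_{n,m}2^{nm}$.
\end{proof}

\begin{example}
For $n=3$, the six nonzero vectors $[S]$ lie on three lines in the plane $V$. A random $[S]$ is zero, or spans a given one of these lines, with probability $1/4$ each. So $c_{3,2}=3/16$ and $c_{3,3}=6/64$, and \eqref{eq:count} gives $B_3^2=3$ and $B_3^3=2$.
\end{example}

\begin{theorem}\label{th:facets}
As $n\to\infty$,
\[
B_n\sim B_n^n\sim\frac{2^{n^2-n+1}}{n!},
\]
and the proportion $\phi_n$ of facets of $\cBG(n)$ that are not good is $O(n2^{-n})$.
\end{theorem}

\begin{proof}
Put $b_n=2^{n^2-n+1}/n!$. Since $\dim V=n-1$, a circuit has at most $n$ vectors, and $n$ vectors form a circuit exactly when every $n-1$ of them are independent. Complementing each random set that contains player $n$ does not affect linear independence. It turns the $[S_j]$ into independent uniform $0/1$ vectors in the basis $[\{1\}],\dots,[\{n-1\}]$. Thus $c_{n,n}\ge1-nq_{n-1}$, which tends to $1$ by Proposition~\ref{prop:sing}. By \eqref{eq:count}, $B_n^n=c_{n,n}b_n\sim b_n$.

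For the smaller collections, \eqref{eq:count} and $c_{n,m}\le1$ give $B_n^{n-k}\le(n2^{1-n})^k\,b_n$. Summing over $k\ge1$, we get $B_n-B_n^n=O(n2^{-n})\,b_n$.

Finally, a circuit of length $m$ spans a space of dimension $m-1$. By Lemma~\ref{lem:faces}, the facet of an m.b.c.\ is good exactly when $m=n$, so $\phi_n=(B_n-B_n^n)/B_n=O(n2^{-n})$.
\end{proof}

\begin{remark}
The sign argument in Lemma~\ref{lem:count} is the simplest case of Wendel's \cite{wen}, and both \cite{gglm} and \cite{bz} use a version of it. Formula \eqref{eq:count} is a probabilistic form of the correspondence between m.b.c.\ and circuits of the resonance arrangement, due to Bludov and Zuev (\cite[Appendix D]{bz}; see also \cite[Section 3.2]{zb}). In \cite{bz} that correspondence provides an application of the enumeration formula. Taking it as the starting point removes the matrix computations. The rate $O(n2^{-n})$ also appears in \cite{bz}.
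\end{remark}

\subsection{Proportion of good faces}

Let $\cF_n$ be the set of faces of $\cBG(n)$, and let $\varphi_n$ be the proportion of them that are not good. Only Lemma~\ref{lem:faces}(i) is used here.

\begin{theorem}\label{th:faces}
For every $n\ge2$,
\[
\varphi_n\le n\,2^{n+2}\Bigl(\frac34\Bigr)^{2^{n-1}}.
\]
In particular, $\varphi_n\to0$.
\end{theorem}

\begin{proof}
Every $\cB\subseteq\cP$ containing all the singletons is balanced. Indeed, give weight $2^{-n}$ to its other members, and give $\{i\}$ the positive weight that player $i$ still lacks. Hence $|\cF_n|\ge2^{2^n-n-2}$.

Suppose that a balanced collection $\cB$ contains both $S$ and $S\cup\{i\}$, where $i\notin S$. Then $x_i=v(S\cup\{i\})-v(S)$ for all $v\in F_\cB$ and $x\in C(v)$. If this happens for every player $i$, then $F_\cB$ is good. So if $F_\cB$ is not good, there is a player $i$ such that $\cB$ contains at most one set from each of the $2^{n-1}$ pairs $\{S,S\cup\{i\}\}$, $S\subseteq N\setminus\{i\}$. These pairs partition $2^N$, which leaves at most $n\,3^{2^{n-1}}$ possibilities for $\cB$. Dividing by $2^{2^n-n-2}$ gives the bound.
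\end{proof}

\subsection{Probability of a singleton core for the closest game}

Fix positive weights $\gamma_S$, $S\in\cP$. The \emph{closest balanced game} $v^*$ of a game $v$ is the unique minimizer of $\sum_{S\in\cP}\gamma_S(v(S)-w(S))^2$ over the games $w\in\cBG(n)$ with $w(N)=v(N)$. For a random game $v_n$ on $n$ players, with any distribution, put
\[
\kappa_n=|\cF_n|\,\max_{F\in\cF_n}\Pr(v_n^*\in\operatorname{relint}F).
\]
The condition of \emph{No Excessive Face Probability Concentration} (NEFPC) of \cite{gglm} is $\log_2\kappa_n=o(n^2)$. In that paper, an additive game is first subtracted so that $v_n(N)=0$. This gives the same $\kappa_n$, because adding an additive game preserves every face and commutes with $v\mapsto v^*$.

\begin{theorem}\label{th:prob}
If $\log_2\kappa_n\le2^n/5$ for all large $n$, and in particular if NEFPC holds, then
\[
\lim_{n\to\infty}\Pr\bigl(C(v_n^*)\text{ is a singleton}\bigr)=1.
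\]
\end{theorem}

\begin{proof}
The game $v_n^*$ lies in the relative interior of exactly one face. If its core is not a singleton, this is one of the $\varphi_n|\cF_n|$ faces that are not good, an event of probability at most $\varphi_n\kappa_n$. By Theorem~\ref{th:faces} this tends to $0$, since $\frac12\log_2\frac43>\frac15$.
\end{proof}

This completes the proof of the asymptotic results of \cite{gglm}. That paper does not establish NEFPC for its simulations, in which $v(N)=0$ and the other worths are independent and uniform in $[-L,L]$. The pairing of $S$ with $S\cup\{i\}$ handles this model directly: it is the case $\eta=1/2$ of the next theorem.

\begin{theorem}\label{th:indep}
Let $v(N)$ be fixed, and let the worths $v(S)$, $S\in\cP$, be independent. Suppose that $\Pr\bigl(v(S)+v(N\setminus S)\ge v(N)\bigr)\ge\eta>0$ for every $S\in\cP$. Then, for any positive weights,
\[
\Pr\bigl(C(v^*)\text{ is not a singleton}\bigr)\le n(1-\eta^2)^{2^{n-2}-1}.
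\]
\end{theorem}

\begin{proof}
Let $x\in C(v^*)$. Among the games having $x$ in their core, the unique closest one to $v$ is $S\mapsto\min(v(S),x(S))$. Hence, as noted in \cite[Corollary 1]{gglm},
\begin{equation}\label{eq:min}
v^*(S)=\min\bigl(v(S),x(S)\bigr)\qquad\text{for all }S\in\cP,\ x\in C(v^*).
\end{equation}
Call $S\in\cP$ \emph{contested} if $v(S)+v(N\setminus S)\ge v(N)$. Suppose that $x,y\in C(v^*)$ and $x(S)<y(S)$, so that $y(N\setminus S)<x(N\setminus S)$. Then \eqref{eq:min} forces $v(S)\le x(S)$ and $v(N\setminus S)\le y(N\setminus S)$, and the sum of these two bounds is less than $v(N)$. Thus $x(S)$ is constant on $C(v^*)$ whenever $S$ is contested.

Fix a player $i$ and another player $j$. For nonempty $S\subseteq N\setminus\{i,j\}$, the coalitions $S$ and $S\cup\{i\}$ are both contested with probability at least $\eta^2$. These $2^{n-2}-1$ events involve disjoint sets of worths, so they are independent. If any of them occurs, $x_i$ is constant on $C(v^*)$. A union bound over $i$ ends the proof.
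\end{proof}

\section{Concluding remarks}\label{sec:conc}

The singleton core of the closest balanced game does not depend on the enumeration of minimal balanced collections: Theorems~\ref{th:faces}, \ref{th:prob} and~\ref{th:indep} come from comparing coalitions that differ by one player. The enumeration itself reduces to the identity \eqref{eq:count} and a weak bound on $q_n$.

The proof of Theorem~\ref{th:facets} shows that the relative error in the formula for $B_n$ is $O(nq_{n-1}+n2^{-n})$. Proposition~\ref{prop:sing} makes this $O(1/n)$, which suffices for the theorem as stated in \cite{bz,gglm}. Inserting Tikhomirov's bound instead makes it exponentially small.

\end{document}
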